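\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title{The conjectured upper bound for the Ramsey number of loose cycles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\maketitle

\begin{abstract}
M\'eroueh proved that the Ramsey number of a $3$-uniform loose cycle versus a clique satisfies $R(C_l^3,K_n^3)=O(n^{1+1/\lfloor (l+1)/2\rfloor})$. We prove that $R(C_l^r,K_n^r)=O(n^{1+1/(l-1)})$ for all fixed $r\geq 3$ and $l\geq 4$. The case $l=5$ confirms a conjecture of Kostochka, Mubayi and Verstra\"ete, and determines $R(C_5^r,K_n^r)$ up to a polylogarithmic factor. If the girth conjecture for graphs is true, then the exponent is best possible for every $l$.
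\end{abstract}

\section{Introduction}

A \emph{loose cycle} of length $l\geq 3$ is a cyclic sequence of $l$ sets in which consecutive sets share exactly one vertex, these $l$ shared vertices are distinct, and all other pairs of sets are disjoint. When every set has size $r$ we write $C_l^r$ for it, and we write $K_n^r$ for the complete $r$-uniform hypergraph, or $r$-graph, on $n$ vertices. The Ramsey number $R(C_l^r,K_n^r)$ is the least $N$ such that every $C_l^r$-free $r$-graph on $N$ vertices has an independent set of size $n$. For graphs, the known upper bounds are $n^{1+1/\lfloor (l-1)/2\rfloor}$ up to logarithmic factors \cite{efrs,clrz,lizang,sudakov}. The problem for $r\geq 3$ was introduced by Kostochka, Mubayi and Verstra\"ete.

\begin{theorem}[Kostochka, Mubayi and Verstra\"ete \cite{kmv}]\label{kmvthm}
For fixed $r\geq 3$ we have $n^{3/2-o(1)}\leq R(C_3^r,K_n^r)=O(n^{3/2})$ and $R(C_5^r,K_n^r)=\Omega((n/\log n)^{5/4})$.
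\end{theorem}

\begin{conjecture}[Kostochka, Mubayi and Verstra\"ete \cite{kmv}]\label{kmvconj}
For fixed $r\geq 3$ we have $R(C_5^r,K_n^r)=O(n^{5/4})$.
\end{conjecture}

More generally, it is conjectured that $R(C_l^r,K_n^r)=n^{l/(l-1)+o(1)}$ for all $r,l\geq 3$; see \cite[Conjecture 1]{nv}, where this is attributed to \cite{kmv}. For $l=3$, Basu, Dhawan and Methuku \cite{bdm} have recently saved a factor $\sqrt{\log\log n}$ in the upper bound. For longer cycles, Collier-Cartaino, Graber and Jiang \cite{cgj} obtained the bound $O(n^{1+1/(\lfloor l/2\rfloor-1)})$, with a polylogarithmic saving for even $l$. M\'eroueh improved it as follows.

\begin{theorem}[M\'eroueh \cite{mer}]\label{merthm}
For fixed $l\geq 3$ we have $R(C_l^3,K_n^3)=O(n^{1+1/\lfloor (l+1)/2\rfloor})$. For fixed $r\geq 4$ and odd $l\geq 5$ we have $R(C_l^r,K_n^r)=O(n^{1+1/\lfloor l/2\rfloor})$.
\end{theorem}

The only later improvement of these exponents that we know of is the bound $R(C_4^3,K_n^3)\leq n^{4/3+o(1)}$ reported by Nie and Verstra\"ete in \cite{nv}. That paper reaches the exponent $l/(l-1)+o(1)$, for $r=3$ and even $l$, in the easier problem where all non-trivial Berge cycles of length $l$ are excluded. It also gives a conditional lower bound, which for loose cycles reads as follows.

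\begin{theorem}[Nie and Verstra\"ete \cite{nv}]\label{nvthm}
Fix $r,l\geq 3$. If for all large $N$ there are $N$-vertex graphs of girth more than $2l$ with $\Omega(N^{1+1/l})$ edges, then $R(C_l^r,K_n^r)=\Omega((n/\log n)^{l/(l-1)})$.
\end{theorem}

We prove the conjectured upper bound for every uniformity and every length, with no $n^{o(1)}$ factor.

\begin{theorem}\label{main}
For all $r\geq 3$ and $l\geq 4$ there is a constant $c_{r,l}$ such that
$$R(C_l^r,K_n^r)\leq c_{r,l}\,n^{1+1/(l-1)}.$$
\end{theorem}

\begin{corollary}
Conjecture \ref{kmvconj} holds, and $R(C_5^r,K_n^r)=n^{5/4+o(1)}$ for every fixed $r\geq 3$.
\end{corollary}

Theorem \ref{main} lowers the exponents of Theorem \ref{merthm} for every $l\geq 4$. In particular it beats the graph exponent in all uniformities, which was left open in \cite{mer}. By Theorem \ref{nvthm}, a smaller exponent for any $l$ would disprove the girth conjecture.

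As in \cite{efrs,lizang,sudakov,mer}, we grow neighbourhoods until they are too large. Suppose that a $C_l^r$-free $r$-graph on $N$ vertices has independence number $N/q$. We split a positive proportion of its vertices into clusters and repeatedly replace the clusters by their neighbourhoods. The main new point is that, by sampling whole clusters at random, one can make every such step multiply their size by $q^2$, where the graph argument gives only $q$. Sections \ref{clusterings} to \ref{neighbourhoods} set this up, and Section \ref{three} deduces the case $r=3$. For $r\geq 4$ two branches of a neighbourhood can meet in a pair of vertices, so that the cycle they close is not loose. This is dealt with in Sections \ref{links} and \ref{general}.

\section{Notation and Tools}

We write $[k]=\{1,\ldots,k\}$. Fix $r\geq 3$, $l\geq 4$ and a $C_l^r$-free $r$-graph $H$ with vertex set $V$ and independence number $\alpha(H)$. Put
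$$N=|V|,\qquad q=N/\alpha(H),\qquad h=\lfloor l/2\rfloor-1.$$
We shall prove that
\begin{equation}\label{goal}
N=\Omega(q^l).
\end{equation}
This says that $\alpha(H)=\Omega(N^{1-1/l})$, which is Theorem \ref{main}. Implied constants depend only on $r$ and $l$ and, within a lemma, on the implied constants in its hypotheses. We may assume that $q$ is larger than any given constant.

The following way of treating sets of large degree is used in \cite{kmv,cgj,mer}. A set $f\subseteq V$ with $|f|\geq 2$ is a \emph{core} if for every $S\subseteq V$ with $|S|\leq rl$ there is an edge $e\supseteq f$ with $(e\setminus f)\cap S=\emptyset$. Every edge is a core.

\begin{lemma}\label{cores}
No loose cycle of length $l$ consists of cores.
\end{lemma}
\begin{proof}
Otherwise enlarge the cores to edges one at a time, with the new vertices avoiding the current cycle. The result is a $C_l^r$ in $H$.
\end{proof}

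A \emph{path} of length $m\geq 1$ from $x_0$ to $x_m$ consists of cores $f_1,\ldots,f_m$ and distinct vertices $x_0,\ldots,x_m$ such that $x_{i-1},x_i\in f_i$, $f_i\cap f_{i+1}=\{x_i\}$, and $f_i\cap f_j=\emptyset$ for $j>i+1$. It is \emph{inside} $U$ if all its cores are subsets of $U$.

Let $\cF$ be a finite family of tuples $t=(t_i)_{i\in I}$. A set $J\subseteq I$ \emph{determines} the coordinate $i$ if any two members of $\cF$ which agree on $J$ also agree on $i$. The \emph{closure} $\overline J$ is the set of coordinates determined by $J$, and $J$ is \emph{closed} if $\overline J=J$. Closures are closed, and so are intersections of closed sets. The set of coordinates on which two given members of $\cF$ agree is also closed.

We need a weighted form of F\"uredi's homogeneous subfamily theorem \cite{furedi}, and we include a proof.

\begin{lemma}\label{homogeneous}
For all $|I|$ and $L$ there is $c>0$ with the following property. Every finite family $\cG$ of tuples indexed by $I$, with non-negative weights of total $W>0$, has a subfamily $\cF$ of weight at least $cW$ such that, for every $t\in\cF$, every $J$ closed in $\cF$ and every set $S$ with $|S|\leq L$, some $t'\in\cF$ satisfies $t'_i=t_i$ for $i\in J$ and $t'_i\notin S$ for $i\notin J$.
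\end{lemma}
\begin{proof}
We use induction on the number of sets closed in $\cG$, which is at most $2^{|I|}$. Note that a set closed in a subfamily is closed in $\cG$.

Start with $\cF=\cG$. As long as the conclusion fails for some $t\in\cF$, some $S$, and some $J$ closed in $\cG$, remove from $\cF$ all tuples which agree with $t$ on $J$. Each of them has $i$th entry $s$ for some $i\notin J$ and $s\in S$. Choose the pair $(i,s)$ which accounts for the most weight, and give the corresponding tuples the mark $(J,i)$.

If weight at least $W/2$ survives, we are done. Otherwise some mark $(J,i)$ is carried by tuples of total weight at least $W/(2^{|I|+1}|I|^2L)$. If two of these agree on $J$, then they were removed at the same time, so they agree on $i$. These tuples therefore form a family with fewer closed sets than $\cG$, and we apply induction to it.
\end{proof}

We say that $t'$ is obtained by \emph{resampling $t$ outside $J$}, avoiding $S$.

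\section{Clusterings}\label{clusterings}

In a $C_l$-free graph, take two vertices on the same level of a breadth-first search tree, and suppose that their branches merge $j$ levels up. Then no path of length $l-2j$ within that level joins them. The next definition keeps only this kind of information.

\begin{definition}
A \emph{clustering} $\cC$ consists of a set $U\subseteq V$, a partition of $U$ into \emph{clusters}, a set $\Pi$ of $O(1)$ \emph{positions}, and a \emph{label} $\tau_x:\Pi\to V$ for each $x\in U$.
\begin{enumerate}
\item The \emph{pattern} of two vertices $x,y$ of one cluster is $\{\pi\in\Pi:\tau_x(\pi)=\tau_y(\pi)\}$. It is called a \emph{pattern of $\cC$} if $x\neq y$.
\item A length $m\in[l]$ is \emph{forbidden} for $P\subseteq\Pi$ if no path of length $m$ inside $U$ joins two vertices which lie in one cluster and have pattern $P$.
\item $\cC$ has \emph{order} $\sigma\geq 0$ if $|U|=\Omega(N)$, there are $O(N/q^\sigma)$ clusters, and each has size at most $q^\sigma$.
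\item $\cC$ is \emph{clean} if no edge contained in $U$ has two vertices in one cluster.
\end{enumerate}
\end{definition}

If a clustering of order $\sigma$ exists, then $N=\Omega(q^\sigma)$. Restricting a clustering to $\Omega(N)$ of its vertices preserves its order, and forbidden lengths stay forbidden. We shall obtain clusters from the following greedy procedure.

\begin{lemma}\label{packing}
Let $\cZ$ be a finite set and let $\omega:\cZ\times V\to[0,\eta]$ have total $W=\Omega(N)$. Suppose that $\sum_z\omega(z,y)\leq 1$ for each $y$, and that $\eta|\cZ|=O(N/q^\sigma)$. Then there are disjoint subsets of $V$ which form the clusters of a clustering of order $\sigma$, each contained in $\{y:\omega(z,y)>0\}$ for some $z\in\cZ$.
\end{lemma}
\begin{proof}
While fewer than $W/2$ vertices have been used, some $z$ has $\omega(z,y)>0$ for at least $W/(2\eta|\cZ|)=\Omega(q^\sigma)$ unused vertices $y$. Make them a new cluster, taking only $\lfloor q^\sigma\rfloor$ of them if there are more.
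\end{proof}

The classes in the next proof are taken from M\'eroueh \cite{mer}, and the ranks are a variant of Pluh\'ar's colouring argument \cite{pluhar}.

\begin{lemma}\label{cleaning}
Let $\cC$ have order $\sigma$, and suppose that every pattern of $\cC$ has a forbidden length. Then $\cC$ has a clean restriction to $\Omega(N)$ vertices, and $N=\Omega(q^{\sigma+1})$.
\end{lemma}
\begin{proof}
Order $V$ linearly. For $x<y$ in one cluster, the \emph{class} of $(x,y)$ records for each $\pi$ whether $\tau_x(\pi)$ is less than, equal to or greater than $\tau_y(\pi)$. The class determines the pattern. If $(x,y)$ and $(y,z)$ have class $\kappa$, then so does $(x,z)$.

Fix a class $\kappa$ which occurs, and let $R_0=U$. Put $x\in R_{m+1}$ if for every $S\subseteq V\setminus\{x\}$ with $|S|\leq rl$ there is an edge $e\subseteq U\setminus S$ containing $x$ and some $y\in R_m$ such that $(x,y)$ has class $\kappa$. By induction $R_{m+1}\subseteq R_m$. From any $x_0\in R_m$ we can greedily build a path of length $m$ inside $U$ in which every $(x_{i-1},x_i)$, and so also $(x_0,x_m)$, has class $\kappa$. Some length is forbidden for the corresponding pattern, so $R_l=\emptyset$. Thus each $x\in U$ has a rank $\rho_\kappa(x)<l$, the largest $m$ with $x\in R_m$, and a set $S_\kappa(x)$ which shows that $x\notin R_{m+1}$.

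There are $O(1)$ classes, so we can choose $\Omega(N)$ vertices on which every $\rho_\kappa$ is constant. Take a uniformly random set $Y\subseteq V$, and keep a chosen vertex $x$ if $x\in Y$ and $Y$ misses every $S_\kappa(x)$. For some $Y$ we keep $\Omega(N)$ vertices. If an edge made of kept vertices contained a pair $(x,y)$ of class $\kappa$, then it would meet $S_\kappa(x)$, which is impossible. So the restriction is clean. Its largest cluster is an independent set of size $\Omega(q^\sigma)$, and $N=q\alpha(H)$.
\end{proof}

The next lemma is the source of all expansion. It applies Spencer's deletion argument \cite{spencer} to whole clusters, in the dual form familiar from spread measures \cite{talagrand}.

\begin{lemma}\label{weights}
Let $\cC$ be clean with $|U|=\Omega(N)$, and let $p=2\alpha(H)/|U|=O(1/q)$. The edges contained in $U$ can be given non-negative weights of total at least $|U|/(r2^r)$ so that the following holds. For every $v\in U$ and every set $\cS$, possibly empty, of clusters not containing $v$, the edges which contain $v$ and meet all members of $\cS$ have total weight at most $p^{|\cS|}$.
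\end{lemma}
\begin{proof}
Maximise the total weight $W$ subject to these constraints. Each edge occurs in $r2^{r-1}$ constraints $(v,\cS)$, and by maximality at least one of them is tight. The sum of $p^{|\cS|}$ over all tight constraints is at most $r2^{r-1}W$.

Select each cluster independently with probability $p$. From the union of the selected clusters delete every $v$ which has a tight constraint $(v,\cS)$ with all of $\cS$ selected. What remains is independent. Taking expectations gives
$$p|U|/2=\alpha(H)\geq p|U|-p\,r2^{r-1}W,$$
as required.
\end{proof}

\section{Frames and Collisions}

Let $\cC$ be a clean clustering of order $\sigma$, and weight the edges as in Lemma \ref{weights}. A random choice gives a partition $U=V_1\cup\dots\cup V_r$ such that the edges with one vertex in each part have weight $\Omega(N)$. We record each such edge as a tuple $t$ with the following coordinates, for $i\in[r]$ and $\pi\in\Pi$:
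\begin{itemize}
\item a coordinate $i$, whose entry $t_i$ is the vertex of the edge in $V_i$;
\item a coordinate $X_i$, whose entry is the cluster of $t_i$;
\item a coordinate $(i,\pi)$, whose entry is $\tau_{t_i}(\pi)$.
\end{itemize}
Apply Lemma \ref{homogeneous} with $L=l|I|\geq rl$. We call the resulting family $\cF$, which has weight $\Omega(N)$, a \emph{frame} for $\cC$. For $A\subseteq[r]$ write $t_A=\{t_i:i\in A\}$.

A \emph{flat} is a set $J\cap[r]$ with $J$ closed. Resampling shows that $t_A$ is a core whenever $t\in\cF$ and $A$ is a flat with $|A|\geq 2$. Every singleton is a flat. Indeed, if $i$ determined some $j\neq i$, then it would determine $X_j$, and $\cF$ would have weight at most $p|U|=O(N/q)$.

Fix a flat $K$ which is minimal subject to $|K|\geq 3$. Let $\Gamma$ be the graph on $K$ whose edges are the flats of size two contained in $K$. The \emph{trace} of a closed set $J$ is $J\cap K$. This is a flat, so it is empty, a singleton, an edge of $\Gamma$, or $K$.

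\begin{lemma}\label{trianglefree}
$\Gamma$ is triangle-free.
\end{lemma}
\begin{proof}
Suppose that $abc$ is a triangle. The cores $t_{\{a,b\}}$, $t_{\{b,c\}}$, $t_{\{a,c\}}$ with $t\in\cF$ form a graph which contains a triangle. By resampling, any edge of a cycle of length less than $l$ in this graph can be replaced by two edges through a new vertex. We reach a cycle of length $l$, contrary to Lemma \ref{cores}.
\end{proof}

For $a,b\in K$ define
$$J_{ab}=\overline{\{X_a,b\}},\qquad T_{ab}=J_{ab}\cap K,\qquad P_{ab}=\{\pi\in\Pi:(a,\pi)\in J_{ab}\}.$$
These describe what is known about an edge once we know that it leads from a given cluster to a given vertex. In particular $T_{aa}=\{a\}$ and $P_{aa}=\Pi$. The cluster of $t_a$ and the vertex $t_b$ determine the clusters of all $t_i$ with $i\in T_{ab}\cup\{a\}$, and these clusters are distinct. So Lemma \ref{weights} gives, for every cluster $X$ and vertex $y$,
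\begin{equation}\label{spread}
\text{the weight of }\{t\in\cF:t_a\in X,\ t_b=y\}\text{ is at most }p^{|T_{ab}\cup\{a\}|-1}.
\end{equation}

\begin{definition}
An ordered pair $(a,b)$ of distinct elements of $K$ is a \emph{collision} if $T_{ab}=\{b\}$. The frame is \emph{blocked} by collisions $(a,b)$ and $(a,c)$ if either $b\neq c$, or $b=c$ and $a,b$ have a common neighbour in $\Gamma$.
\end{definition}

\begin{lemma}\label{collisions}
If $(a,b)$ is a collision, then $P_{ab}$ is a pattern of $\cC$ with no even forbidden length. If the frame is blocked by $(a,b)$ and $(a,c)$, then $P_{ab}\cap P_{ac}$ is a pattern of $\cC$ with no forbidden length greater than $2$.
\end{lemma}
\begin{proof}
Let $2\leq m\leq l$. Consider a sequence $a=i_0,i_1,\ldots,i_m=a$ in which consecutive terms differ and $T_{ai_k}=\{i_k\}$ for all $k$. Take any $t^1\in\cF$. For $0<k<m$ obtain $t^{k+1}$ by resampling $t^k$ outside $J_{ai_k}$, avoiding all entries used so far. For $k<k'$, the tuples $t^k$ and $t^{k'}$ then agree exactly on $J_{ai_k}\cap\dots\cap J_{ai_{k'-1}}$. Hence $t^1_K,\ldots,t^m_K$ is a path inside $U$ from $t^1_a$ to $t^m_a$. Its ends lie in one cluster and have pattern $\bigcap_{0<k<m}P_{ai_k}$.

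The sequences $a,b,a,b,\ldots,a$ prove the first statement. If $b\neq c$, the second follows by letting $i_1,\ldots,i_{m-1}$ alternate between $b$ and $c$. If $b=c$, let $e$ be a common neighbour of $a$ and $b$. We obtain the odd lengths from the even ones by replacing $t^1_K$ with the two cores $t^1_{\{a,e\}}$ and $t^1_{\{e,b\}}$.
\end{proof}

\section{Neighbourhoods of Clusters}\label{neighbourhoods}

Throughout this section $\cC$ is a clean clustering of order $\sigma$, and $\cF$ is a frame for it which is not blocked. We shall choose $a,b\in K$ and take as the neighbourhood of a cluster $X$ the vertices $t_b$ with $t_a\in X$. If two cores $t_K,t'_K$ with $t_b\neq t'_b$ intersect, we would like to join $t_b$ to $t'_b$ by a path of length two. The following definition describes when this can fail.

An edge $A$ of $\Gamma$ is \emph{awkward} for $(a,b)$ if $a\in A\subseteq T_{ab}$ and $A$ contains neither $b$ nor a neighbour of $b$. An \emph{$(a,b,m)$-witness} of $t\in\cF$ is a tuple $t'\in\cF$ such that $t_K\cap t'_K=t_A$ for some $A$ awkward for $(a,b)$, and a path of length $m$ inside $V_b$ joins $t_b$ to $t'_b$.

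\begin{lemma}\label{choice}
There are distinct $a,b\in K$, a length $m\in\{h,h+1\}$ and a subfamily $\cF'\subseteq\cF$ of weight $\Omega(N)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|T_{ab}\cup\{a\}|\geq 3$, and if some edge is awkward for $(a,b)$ then $T_{ab}=K$ and $|K|\geq 4$;
\item if $J$ is closed and $X_a\in J\subseteq J_{ab}$, then the trace of $J$ has size at most one or contains $a$ or $b$;
\item no member of $\cF'$ has an $(a,b,m)$-witness in $\cF'$.
\end{enumerate}
\end{lemma}
\begin{proof}
When no edge is awkward for the chosen pair, (iii) holds with $\cF'=\cF$. If some $T_{ab}$ has size two and does not contain $a$, then this pair $(a,b)$ has no awkward edge and satisfies (i) and (ii). So assume that for all $a\neq b$, either $(a,b)$ is a collision or $a\in T_{ab}$.

As the frame is not blocked, each $a$ is the first term of at most one collision. If a closed set contains $X_a$ but not $a$, then $(a,c)$ is a collision for every $c$ in its trace. Therefore (ii) holds for every pair. Also $T_{ab}=K$ whenever $a,b$ are distinct and non-adjacent and $(a,b)$ is not a collision. There are three cases.

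\begin{description}[leftmargin=*]
\item[Case 1: $\Gamma$ has an isolated vertex $a$.] Choose $b\neq a$ so that $(a,b)$ is not a collision. Then $T_{ab}=K$ and no edge is awkward, so we are done.
\item[Case 2: distinct $a,b$ have a common neighbour.] They are non-adjacent by Lemma \ref{trianglefree}, and neither $(a,b)$ nor $(b,a)$ is a collision. So $T_{ab}=T_{ba}=K$. If $|K|=3$, no edge is awkward and we are done. Otherwise put $a'=a$.
\item[Case 3: $\Gamma$ is a perfect matching.] Take two of its edges. Choose $a$ in the first, then $b$ in the second, then $a'$ in the first, so that neither $(a,b)$ nor $(b,a')$ is a collision.
\end{description}

In what remains $|K|\geq 4$, $T_{ab}=T_{ba'}=K$, and every edge awkward for $(a,b)$ contains $a'$. We show that (iii) can be achieved for $(a,b)$ or for $(b,a')$.

If the tuples without an $(a,b,h)$-witness carry at least half the weight of $\cF$, let $\cF'$ consist of them. Otherwise, for each of the other tuples $t$, fix such a witness $t'$ and let $S(t)=t'_K\setminus t_K$. Put $m=l-2-h\in\{h,h+1\}$. We claim that $t''_K$ meets $S(t)$ for every $(b,a',m)$-witness $t''$ of $t$.

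Write $t_K\cap t'_K=t_A$ and $t_K\cap t''_K=t_B$. Then $a'\in A$ and $b\in B$. Since $B$ consists of $b$ and a neighbour of $b$, it is disjoint from $A$. So if $t''_K$ misses $S(t)$, it misses $t'_K$. Now go from $t_{a'}$ to $t'_b$ through $t'_K$, then to $t_b$ along the path inside $V_b$, then to $t''_{a'}$ through $t''_K$, and back to $t_{a'}$ along the path inside $V_{a'}$. This is a loose cycle of length $h+m+2=l$, contrary to Lemma \ref{cores}. The claim follows.

Take a uniformly random $Y\subseteq V$, and let $\cF'$ consist of those of these tuples $t$ for which $t_K\subseteq Y$ and $S(t)\cap Y=\emptyset$. For some $Y$ this has weight $\Omega(N)$. By the claim it satisfies (iii) for $(b,a',m)$.
\end{proof}

Fix $a,b,\cF'$ as in Lemma \ref{choice}. Let $g=3$ if some edge is awkward for $(a,b)$, and $g=2$ otherwise. For a cluster $X$, let $\omega(X,y)$ be the weight of $\{t\in\cF':t_a\in X,\ t_b=y\}$. By \eqref{spread} this is at most $p^g$. Lemma \ref{packing} therefore gives the clusters of a clustering $\cC'$ of order $\sigma+g$ on a set $U'\subseteq V_b$. For each $y\in U'$ we can fix $t^y\in\cF'$ with $t^y_b=y$ so that, as $y$ ranges over a cluster of $\cC'$, the vertices $t^y_a$ all lie in one cluster of $\cC$.

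Regard the elements of $K$ as new symbols, not in $\Pi$. The positions of $\cC'$ are $\Pi'=P_{ab}\cup T_{ab}$, and the labels are
$$\tau'_y(\pi)=\tau_{t^y_a}(\pi)\quad(\pi\in P_{ab}),\qquad \tau'_y(i)=t^y_i\quad(i\in T_{ab}).$$
We call $\cC'$ the \emph{successor} of $\cC$.

\begin{lemma}\label{step}
Let $y,y'$ lie in one cluster of $\cC'$ and have pattern $Q\cup T$, where $Q\subseteq\Pi$ and $T\subseteq K$.
\begin{enumerate}[label=(\alph*)]
\item $Q$ is the pattern of two vertices, possibly equal, in one cluster of $\cC$. The set $T$ is a flat which has size at most one or contains $a$ or $b$.
\end{enumerate}
If $y\neq y'$, then the following also hold.
\begin{enumerate}[label=(\alph*),start=2]
\item If $T=\emptyset$, then $Q$ is a pattern of $\cC$, and whenever $m\geq 3$ is forbidden for $Q$ in $\cC$, the length $m-2$ is forbidden for $Q$ in $\cC'$.
\item If $T$ is awkward, then $h$ or $h+1$ is forbidden for $Q\cup T$.
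\item If $T$ is neither empty nor awkward, then $l-2$ is forbidden for $Q\cup T$.
\item If $T\neq\emptyset$, then either $a\in T$ and $Q=\Pi$, or $Q\supseteq P_{ac}$ for some collision $(a,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=t^y$, and obtain $t'$ by resampling $t^{y'}$ outside $J_{ab}$, avoiding the entries of $t$. The set $J$ on which $t$ and $t'$ agree is closed, and $X_a\in J\subseteq J_{ab}$. Its trace is $T$, and $Q=\{\pi:(a,\pi)\in J\}$ is the pattern of $t_a,t'_a$. With Lemma \ref{choice}(ii) this gives (a). Now let $y\neq y'$, so that $b\notin T$. The arguments below apply to every pair with pattern $Q\cup T$.

For (b), the cores $t_K,t'_K$ are disjoint and meet $V_b$ only in $y$ and $y'$. They extend any path of length $m-2$ inside $U'$ from $y$ to $y'$ to a path of length $m$ inside $U$ from $t_a$ to $t'_a$.

For (c), we have $T_{ab}=K$, so $t^y_K\cap t^{y'}_K=t^y_T$, and Lemma \ref{choice}(iii) applies.

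For (d), by (a) either $T$ is a singleton or it contains a neighbour $c$ of $b$. Accordingly $t_K,t'_K$ or $t_{\{b,c\}},t'_{\{b,c\}}$ is a path of length two from $y$ to $y'$ with no other vertex in $V_b$. Now use Lemma \ref{cores}.

For (e), if $a\in T$ then $t_a=t'_a$, so $Q=\Pi$. Otherwise $T=\{c\}$ for some $c\neq a$. Then $J\supseteq J_{ac}$, so $(a,c)$ is a collision and $Q\supseteq P_{ac}$.
\end{proof}

\section{Proof of Theorem \ref{main} for $r=3$}\label{three}

Here $|K|=3$, so the pair chosen in Lemma \ref{choice} never has an awkward edge. We show that for $0\leq 2j<l$ there is a clustering $\cC_j$ of order $2j$ in which every pattern has a forbidden length $m\geq l-2j$ with $m\equiv l\pmod 2$. For $\cC_0$ take the partition of $V$ into singletons, which has no patterns.

Suppose that $\cC_j$ is given and $l-2j\geq 2$. Pass to a clean restriction by Lemma \ref{cleaning}, and take a frame. By Lemma \ref{collisions} the frame is not blocked: for odd $l$ every pattern has a forbidden length at least $3$, and for even $l$ there are no collisions at all. Let $\cC_{j+1}$ be the successor, which has order $2j+2$. If $2j+2<l$, it has the required forbidden lengths by Lemma \ref{step}(b) and (d).

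For even $l$ we end with a clustering of order $l$. For odd $l$ we end with one of order $l-1$ to which Lemma \ref{cleaning} applies. In both cases \eqref{goal} follows.\qed

\section{Links}\label{links}

When $r\geq 4$, an awkward edge yields a forbidden length of only about $l/2$, which is used up after about $l/4$ further steps. We shall carry on regardless. If the process breaks down, it produces many cycles that are loose except where two cores meet in an awkward pair. Seen from the opposite side, these cycles will give a new clustering which is already halfway to our goal. The following definition describes what we find.

\begin{definition}
Let $D\geq 3$. A \emph{$D$-link} from $x$ to $z$ is a pair of paths $f_1,\ldots,f_{\lfloor D/2\rfloor}$ and $f'_1,\ldots,f'_{\lceil D/2\rceil}$ from $x$ to $z$ such that $f_1\cap f'_1$ is a core $\{x,\bar x\}$, and the set $Z$ of vertices common to both paths satisfies the following.
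\begin{enumerate}
\item If $D$ is odd, then $Z=\{x,\bar x,z\}$.
\item If $D$ is even, then $f_k\cap Z=f'_k\cap Z$ for all $k$, and this set has size at most one for $k\geq 2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{findlinks}
Let $U_0\subseteq V$ with $|U_0|\geq N/2$. Then either \eqref{goal} holds, or for some $D$ with $h+2\leq D\leq l-1$, some $x\in U_0$ has $D$-links to $\Omega(q^D)$ different vertices.
\end{lemma}
\begin{proof}
Let $\cC_0$ be the partition of $U_0$ into singletons, with one position $w_0$ and $\tau_x(w_0)=x$. It has order $\sigma_0=0$. Given a clustering $\cC_j$ of order $\sigma_j\geq 2j$, with vertex set $U_j$ and positions $\Pi_j$, proceed as follows.
\begin{itemize}
\item If $\sigma_j\geq l$, then \eqref{goal} holds.
\item Call $z\in U_j$ \emph{trapped} if some core contained in $U_j$ contains $z$ and another vertex $z'$ of its cluster, where the pattern of $z,z'$ has no forbidden length. If at least half of $U_j$ is trapped, stop.
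\item Otherwise delete the trapped vertices. The length $1$ is now forbidden for each pattern which had no forbidden length, so Lemma \ref{cleaning} applies. If $\sigma_j=l-1$, it gives \eqref{goal}. If not, pass to a clean restriction and take a frame. If the frame is blocked, stop.
\item Otherwise let $\cC_{j+1}$ be the successor.
\end{itemize}
We may assume that the process stops at $\cC_j$ in one of the two ways indicated. Since $\cC_0$ has no patterns, $j\geq 1$.

Write $\cF_k,K_k,a_k,b_k$ for the objects used to build $\cC_k$, with the sets $K_k$ regarded as disjoint, and put $w_k=b_k$. In $\cC_k$ we have $\tau_y(w_k)=y$. It follows that $w_{k-1}$ is a position of $\cC_k$ if and only if $a_k$ is, and that the two then carry the same vertex in every label. We therefore identify $a_k$ with $w_{k-1}$. Then $M_k=\{w_0\}\cup K_1\cup\dots\cup K_k$ is the vertex set of an abstract path from $w_0$ to $w_k$. We have $\Pi_k\subseteq M_k$ and $\Pi_j\cap M_k\subseteq\Pi_k$ for $k\leq j$.

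A \emph{route} to $y\in U_j$ is a map $\phi:M_j\to V$ with $\phi(w_j)=y$ whose restriction to each $K_k$ has the form $i\mapsto t_i$ for some $t\in\cF_k$. A route sends $i\in K_k\setminus\{b_k\}$ into the part $V_i$ of $\cF_k$, and it sends $w_j$ into $U_j$. These target sets are pairwise disjoint, because everything after step $k$ takes place within the part $V_{b_k}$ of $\cF_k$. So $\phi(K_1),\ldots,\phi(K_j)$ is a path which meets $U_j$ only in $y$. Moreover, for two routes, $\phi(\pi)=\phi'(\pi')$ implies $\pi=\pi'$.

\begin{claim}\label{routes}
If $y,y'$ lie in one cluster of $\cC_j$ and have pattern $P$, then there are routes to $y$ and $y'$ which agree exactly on $P$.
\end{claim}
\begin{proof}[Proof of Claim \ref{routes}]
For every $y\in U_j$ and every $S$ with $|S|\leq rl$, there is a route to $y$ which equals $\tau_y$ on $\Pi_j$ and avoids $S$ elsewhere. To find it, resample $t^y$ outside $J_{a_jb_j}$ avoiding $S$, and apply induction on $j$ to the vertex $t_{a_j}$ of the resulting tuple $t$. Now take such a route to $y$ with $S=\emptyset$, and then one to $y'$ with $S$ the image of the first.
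\end{proof}

\begin{claim}\label{patterns}
Let $P$ be a pattern of $\cC_j$.
\begin{enumerate}[label=(\arabic*)]
\item We have $w_0\in P$ and $w_j\notin P$. If $w_k\in P$, then $P\supseteq\Pi_j\cap M_k$.
\item Each $P\cap K_k$ is a flat of $\cF_k$ which has size at most one or contains $w_{k-1}$ or $w_k$.
\item Let $u$ be largest with $P\cap K_u\neq\emptyset$, and let $s=j-u+1$. Call $P$ \emph{awkward} if $P\cap K_u$ is awkward for $(a_u,b_u)$. If $P$ is not awkward, then $l-2s$ is forbidden for $P$. If $P$ is awkward and $h-2s+2\geq 1$, then some length at least $h-2s+2$ is forbidden for $P$.
\item If $P$ is awkward, then $w_{u-1}\in P$ and $\sigma_j-\sigma_{u-1}\geq 2s+1$. Moreover, on each cluster of $\cC_j$ the function $y\mapsto\tau_y(w_{u-1})$ takes at most $q^{\sigma_{u-1}}$ values, all in $U_0$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{patterns}]
By repeated use of Lemma \ref{step}(a), the set $P\cap M_k$ is the pattern of two vertices in one cluster of $\cC_k$. They are equal exactly when $w_k\in P$. This gives (1), and Lemma \ref{step}(a) also gives (2).

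For (3), note that $w_u\notin P$, so $P$ is a pattern of each of $\cC_u,\ldots,\cC_j$. Apply Lemma \ref{step}(c) or (d) at step $u$, and Lemma \ref{step}(b) at each of the $s-1$ later steps. Here $l-2s\geq l-\sigma_j\geq 1$.

For (4), an awkward edge at step $u$ contains $a_u=w_{u-1}$. That step raises the order by $3$, and each later step raises it by at least $2$. By the construction of successors, the values $\tau_y(w_{u-1})$ on a cluster of $\cC_j$ lie in one cluster of $\cC_{u-1}$.
\end{proof}

We now consider the two ways of stopping.

\medskip\noindent\textbf{Case 1: at least half of $U_j$ is trapped.}
Some cluster contains $\Omega(q^{\sigma_j})$ vertices $z$ which are trapped with the same pattern $P$. As $P$ has no forbidden length, Claim \ref{patterns}(3) shows that $P$ is awkward and $2s\geq h+2$. Put $D=2s+1$, so that $h+2\leq D\leq\sigma_j\leq l-1$. By Claim \ref{patterns}(4), there are $\Omega(q^D)$ of these vertices $z$ with the same value $x=\tau_z(w_{u-1})$.

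For each of them take $z'$ and a core $f\subseteq U_j$ which show that $z$ is trapped. Let $\phi,\phi'$ be routes to $z,z'$ given by Claim \ref{routes}. The paths
$$\phi(K_u),\ldots,\phi(K_j)\qquad\text{and}\qquad\phi'(K_u),\ldots,\phi'(K_j),f$$
have only $z$ and the core $\phi(P\cap K_u)$ in common. They form a $D$-link from $x$ to $z$.

\medskip\noindent\textbf{Case 2: the frame $\cF$ is blocked by $(a,b)$ and $(a,c)$.}
Now $\sigma_j\leq l-2$. By Lemma \ref{collisions}, the pattern $P=P_{ab}\cap P_{ac}$ has no forbidden length greater than $2$. Let $u$ and $s$ be defined from $P$.

Suppose that $P$ is not awkward. Then $l-2\leq 2s\leq 2j\leq\sigma_j\leq l-2$. So $l$ is even and no step had an awkward edge. By Claim \ref{patterns}(3), $P_{ab}$ then has an even forbidden length, contrary to Lemma \ref{collisions}. Hence $P$ is awkward, and $h-2s+2\leq 2$. Put $D=2s+2$, so that $h+2\leq D\leq\sigma_j+1\leq l-1$.

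The set $P$ contains none of $w_u,\ldots,w_j$. If $P_{ab}$ and $P_{ac}$ each contained one of these, then by Claim \ref{patterns}(1) the one with the smaller index would lie in both. So we may assume that $P_{ab}$ contains none of them. By Claim \ref{patterns}(2), $|P_{ab}\cap K_k|\leq 1$ for $k>u$. Also $P_{ab}\cap K_u$ is a flat properly contained in $K_u$, so it equals the pair $P\cap K_u$.

Given $t\in\cF$, obtain $t'$ by resampling outside $J_{ab}$, avoiding the entries of $t$. Then $t_K,t'_K\subseteq U_j$ meet only in $t_b$, and $t_a,t'_a$ have pattern $P_{ab}$. Let $\phi,\phi'$ be routes to $t_a,t'_a$ given by Claim \ref{routes}. The paths
$$\phi(K_u),\ldots,\phi(K_j),t_K\qquad\text{and}\qquad\phi'(K_u),\ldots,\phi'(K_j),t'_K$$
form a $D$-link from $\tau_{t_a}(w_{u-1})$ to $t_b$.

The frame has weight $\Omega(N)$ and there are $O(N/q^{\sigma_j})$ clusters. So by \eqref{spread}, for some cluster $X$ the tuples with $t_a\in X$ give $\Omega(q^{\sigma_j+1})$ different vertices $t_b$. By Claim \ref{patterns}(4), a single $x\in U_0$ has $D$-links to $\Omega(q^{\sigma_j+1-\sigma_{u-1}})=\Omega(q^D)$ of them.
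\end{proof}

\section{Proof of Theorem \ref{main} for all $r$}\label{general}

We first show that a clustering which is halfway to the goal suffices. The forbidden lengths need no longer have the same parity, so we need the following definition to make the last step work.

\begin{definition}
A clustering has \emph{reserve} $d\geq 1$ if each of its patterns $P$ has a forbidden length $m(P)\geq d$, subject to the following condition when $d$ is even. There is a symbol $*$, not necessarily a position, such that $m(P)$ is even if $*\notin P$, and $m(P)>d$ if $*\in P$.
\end{definition}

\begin{lemma}\label{finish}
Let $1\leq d\leq h+1$. If some clustering $\cC$ has reserve $d$ and order at least $l-d$, then \eqref{goal} holds.
\end{lemma}
\begin{proof}
We use induction on $d$. The case $d=1$ is Lemma \ref{cleaning}. For $d\geq 2$, pass to a clean restriction and take a frame. If $d$ is even, then Lemma \ref{collisions} shows that
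\begin{equation}\label{star}
*\in P_{ac}\quad\text{for every collision }(a,c).
\end{equation}
Suppose that the frame is blocked by $(a,b)$ and $(a,c)$. Then $m(P_{ab}\cap P_{ac})\geq 3$. This is clear for $d\geq 3$, and it follows from \eqref{star} for $d=2$. It contradicts Lemma \ref{collisions}.

So there is a successor $\cC'$, of order at least $l-d+2$. If $d=2$ we are done. Otherwise it is enough to check that $\cC'$ has reserve $d-2$. Let $Q\cup T$ be a pattern of $\cC'$, as in Lemma \ref{step}. If $T=\emptyset$, then $m(Q)-2$ is forbidden for it. If $T\neq\emptyset$, then some length at least $h>d-2$ is forbidden for it. This settles the case of odd $d$.

Let $d$ be even. If $*\in\Pi$, then by Lemma \ref{step}(e) and \eqref{star} every pattern with $T\neq\emptyset$ contains $*$, so the same symbol works for $\cC'$. If $*\notin\Pi$, then every $m(Q)$ is even and there are no collisions. By Lemma \ref{step}(e), a pattern of $\cC'$ then contains $a$ exactly when $T\neq\emptyset$, so the symbol $a$ works for $\cC'$.
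\end{proof}

Now apply Lemma \ref{findlinks} repeatedly, each time taking $U_0$ to be the set of vertices it has not yet produced. Unless \eqref{goal} holds, we obtain at least $N/2$ vertices $x$ as in that lemma. There are $O(1)$ links with $D<l$ up to isomorphism. So we can find $D$ with $h+2\leq D\leq l-1$, a $D$-link $\Lambda$, an integer $\Delta=\Omega(q^D)$, and $\Omega(N)$ vertices $y$, each having copies of $\Lambda$ from $y$ to $\Delta$ different vertices. Fix these copies. From now on $x,\bar x,z,Z,f_k,f'_k$ refer to $\Lambda$.

Colour $V$ uniformly at random, using the vertices of $\Lambda$ as colours. Keep a copy if each of its vertices is coloured by the corresponding vertex of $\Lambda$. (The same device is applied to paths in \cite{mer}.) For some colouring we keep $\Omega(N\Delta)$ copies. Put $\omega(v,y)=1/\Delta$ if a kept copy goes from $y$ to $v$, and $\omega(v,y)=0$ otherwise. Lemma \ref{packing}, with $\cZ=V$, gives a clustering of order $D$ on a set $U$ of vertices of colour $x$. Each $y\in U$ comes with a kept copy $\Lambda_y$, and the copies belonging to one cluster end at the same vertex. Take $\Pi=Z$, and let $\tau_y(\zeta)$ be the vertex of $\Lambda_y$ which corresponds to $\zeta$.

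Let $y\neq y'$ lie in one cluster and have pattern $P$, so that $z\in P$ and $x\notin P$. Because of the colouring, the first path of $\Lambda_y$ and the second path of $\Lambda_{y'}$ share only the vertices $\tau_y(\zeta)$ with $\zeta\in P$. We join $y$ to $y'$ by a path of length $\lambda(P)\leq D$ as follows.
\begin{itemize}
\item If $\bar x\in P$, use the cores $\{y,\tau_y(\bar x)\}$ and $\{\tau_y(\bar x),y'\}$. Here $\lambda(P)=2$.
\item If $\bar x\notin P$ and $D$ is odd, use the first path of $\Lambda_y$ and the second path of $\Lambda_{y'}$. Here $\lambda(P)=D$.
\item If $\bar x\notin P$ and $D$ is even, let $k$ be least with $f_k\cap P\neq\emptyset$. Then $k\geq 2$, and $f_k\cap P=f'_k\cap P$ is a single vertex. Use the first $k$ cores of each of those two paths. Here $\lambda(P)=2k$.
\end{itemize}
In each case the path meets $U$ only in its ends. By Lemma \ref{cores}, $l-\lambda(P)$ is forbidden for $P$.

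It follows that this clustering has reserve $d=l-D$. Indeed, suppose that $d$ is even. If $D$ is even, then every $l-\lambda(P)$ is even and we take for $*$ any symbol outside $\Pi$. If $D$ is odd, we take $*=\bar x$. Finally $1\leq d\leq l-h-2\leq h+1$, so Lemma \ref{finish} gives \eqref{goal}. Theorem \ref{main} is proved.\qed

\section{Further Remarks}

Removing large independent sets one after another shows that every $C_l^r$-free $r$-graph on $N$ vertices has chromatic number $O(N^{1/l})$. Also, a loose cycle is a non-trivial Berge cycle. Theorems \ref{kmvthm} and \ref{main} therefore prove Conjecture 2 of \cite{nv}, which asks for the bound $n^{l/(l-1)+o(1)}$ for the family of all $r$-uniform non-trivial Berge cycles of length $l$, for all $r,l\geq 3$.

We have proved no new lower bounds. For $l\notin\{3,5\}$, the sharpness of our exponent still rests on the hypothesis of Theorem \ref{nvthm}. In view of \cite{bdm}, it is also natural to ask whether $R(C_l^r,K_n^r)=o(n^{l/(l-1)})$ for $l\geq 4$. Our argument does not give this.

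\begin{thebibliography}{99}

\bibitem{bdm} A. Basu, A. Dhawan and A. Methuku, Ramsey numbers of loose triangles versus cliques, arXiv:2611.16957 (2026).

\bibitem{clrz} Y. Caro, Y. Li, C. Rousseau and Y. Zhang, Asymptotic bounds for some bipartite graph: complete graph Ramsey numbers, \emph{Discrete Math.} 220 (2000).

\bibitem{cgj} C. Collier-Cartaino, N. Graber and T. Jiang, Linear Tur\'an numbers of linear cycles and cycle-complete Ramsey numbers, \emph{Combin. Probab. Comput.} 27 (2018).

\bibitem{efrs} P. Erd\H{o}s, R. Faudree, C. Rousseau and R. Schelp, On cycle-complete graph Ramsey numbers, \emph{J. Graph Theory} 2 (1978).

\bibitem{furedi} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983).

\bibitem{kmv} A. Kostochka, D. Mubayi and J. Verstra\"ete, Hypergraph Ramsey numbers: triangles versus cliques, \emph{J. Combin. Theory Ser. A} 120 (2013).

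\bibitem{lizang} Y. Li and W. Zang, The independence number of graphs with a forbidden cycle and Ramsey numbers, \emph{J. Comb. Optim.} 7 (2003).

\bibitem{mer} A. M\'eroueh, The Ramsey number of loose cycles versus cliques, arXiv:1504.03668 (2015).

\bibitem{nv} J. Nie and J. Verstra\"ete, Ramsey numbers for non-trivial Berge cycles, arXiv:2102.03720 (2021).

\bibitem{pluhar} A. Pluh\'ar, Greedy colorings of uniform hypergraphs, \emph{Random Structures Algorithms} 35 (2009).

\bibitem{spencer} J. Spencer, Tur\'an's theorem for $k$-graphs, \emph{Discrete Math.} 2 (1972).

\bibitem{sudakov} B. Sudakov, A note on odd cycle-complete graph Ramsey numbers, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{talagrand} M. Talagrand, Are many small sets explicitly small?, \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010).

\end{thebibliography}

\end{document}
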